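# Exact Mimicking and Optimal Bounds for Non-Standard Interactions at Reactor Neutrino Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which non-standard interactions (NSIs) in production and detection leave the reactor survival probability exactly in its standard form, and how far they can displace the mixing angles. The interactions may have any Lorentz structure and may differ between source and detector, and no expansion in the couplings is made. We obtain a necessary and sufficient condition for exact mimicking, the exact mapping to the effective angles, and optimal closed-form bounds on $\theta_{13}$ and $\theta_{12}$. For wrong-flavor amplitudes up to 0.05, the joint allowed region is proved to be a spherical cap. We also characterize all exactly invisible couplings of the low-energy effective theory. Besides the known $V-A$ degeneracy, they include a family of right-handed currents which exists only because the measured value of $|U_{e1}|^2$ exceeds $1/2$.

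## I. INTRODUCTION

Reactor experiments now provide precise values of two leptonic mixing angles, $\sin^2\theta_{13}\simeq0.022$ and $\sin^2\theta_{12}=0.3092\pm0.0087$ [1]. These numbers assume standard production and detection. With charged-current NSIs they become effective angles $\tilde\theta_{13}$ and $\tilde\theta_{12}$, which can differ from the fundamental ones even when the standard formula fits perfectly. Here we ask which NSIs can hide in this way, and how large the difference can be.

Source and detector NSIs were introduced in Ref. [2] and applied to reactors in Ref. [3]. Ohlsson and Zhang [4] took the source and detector states to be the same pure state. They showed that the NSIs are then absorbed into effective angles, expanded the mapping to second order for $\theta_{13}$ and first order for $\theta_{12}$, and scanned the allowed ranges numerically. Li and Zhou [5] treated unequal pure states to first order in their difference.

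Falkowski, González-Alonso and Tabrizi [6,7] developed the effective field theory (EFT) description. They found that pure states are in general insufficient beyond first order, unless the interaction is of $V-A$ type. Daya Bay has constrained both descriptions [8]. Most recently, Ref. [9] gave a density matrix formulation and a first-order analysis of JUNO, and Ref. [10] found an approximate degeneracy between large scalar couplings and $\theta_{12}$.

These works compute the probability from given couplings. We solve the inverse problem for general mixed states. To our knowledge, the following results are new:

- the criterion (6) for exact mimicking, with the general mapping (7);
- the optimal bounds (11) and (16), and the joint region (19);
- the characterization (21) of all invisible EFT couplings, which gives both a converse to the result of Ref. [4] and an exception to that converse.

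Section II derives the criterion and the mapping. Section III treats short and medium baselines, their correlation, and the EFT couplings. Section IV contains a summary and the limitations of the analysis.

## II. GENERAL FORMALISM

We consider three neutrinos in vacuum and work in the mass basis. The fundamental angles refer to $\nu_e$, the weak-isospin partner of the electron. After rephasing the mass eigenstates, it is the real vector

$$e=(c_{12}c_{13},\ s_{12}c_{13},\ s_{13}).$$

At a given energy $E$, arbitrary production and detection processes are described by two positive semidefinite matrices $\rho$ and $\sigma$ [7,9]. They are products of amplitudes, summed over unobserved variables, and we normalize them to unit trace. The rate divided by its zero-distance value, apart from the factor $1/L^2$, is

$$P=\sum_{i,j}M_{ij}\exp\Big(-{\rm i}\frac{\Delta m^2_{ij}L}{2E}\Big),\qquad M_{ij}=\frac{\rho_{ij}\sigma_{ji}}{{\rm Tr}\,\rho\sigma}. \tag{1}$$

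We assume ${\rm Tr}\,\rho\sigma>0$. The matrix $M$ is positive semidefinite by the Schur product theorem. Without NSIs, $\rho=\sigma=ee^\dagger$.

We measure the NSI strength by two angles $\eta_s$ and $\eta_d$ such that

$$e^\dagger\rho\,e\ge\cos^2\eta_s,\qquad e^\dagger\sigma e\ge\cos^2\eta_d . \tag{2}$$

Thus $\sin^2\eta_s$ bounds the wrong-flavor fraction of the flux, and $\sin^2\eta_d$ that of the flavor-summed cross section. For the pure states of Ref. [4], equality holds with

$$\tan^2\eta=\frac{|\varepsilon_{e\mu}|^2+|\varepsilon_{e\tau}|^2}{|1+\varepsilon_{ee}|^2}. \tag{3}$$

We will use two standard facts. First, the angle $\arccos|\psi^\dagger\phi|$ between unit vectors obeys the triangle inequality.

Second, $\rho$ is a mixture of unit vectors that *each* lie within $\eta_s$ of $e$, and likewise for $\sigma$ [11]. To see this, write $\rho=\sum_k\psi_k\psi_k^\dagger$ and let $f(\psi)=|e^\dagger\psi|^2-(e^\dagger\rho e)|\psi|^2$, so that $\sum_kf(\psi_k)=0$. If $f(\psi_1)>0>f(\psi_2)$, a suitable real rotation of this pair preserves $\rho$ and makes $f$ vanish on one of the two vectors. Repeating the step makes $f$ vanish on all of them.

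We speak of *exact mimicking* if, for all $L$, Eq. (1) equals the standard survival probability with positive weights

$$u=(\tilde c_{12}^2\tilde c_{13}^2,\ \tilde s_{12}^2\tilde c_{13}^2,\ \tilde s_{13}^2).$$

The three $|\Delta m^2_{ij}|$ are distinct and nonzero, so we may compare Fourier coefficients. Exact mimicking is then equivalent to

$$M=uu^\dagger+D,\qquad D\ \text{real, diagonal and traceless}. \tag{4}$$

Below, $(i,j,k)$ denotes a permutation of $(1,2,3)$. Define the vectors

$$a_i=\sqrt{\frac{|\rho_{ij}||\rho_{ik}|}{|\rho_{jk}|}},\qquad b_i=\sqrt{\frac{|\sigma_{ij}||\sigma_{ik}|}{|\sigma_{jk}|}}, \tag{5}$$

as in the classical one-factor formula of statistics. They satisfy $|\rho_{ij}|=a_ia_j$ and $|\sigma_{ij}|=b_ib_j$ for $i\ne j$.

The off-diagonal part of Eq. (4) holds precisely when $\rho_{ij}\sigma_{ji}>0$ and $u_i=a_ib_i/\sqrt{{\rm Tr}\,\rho\sigma}$. Since $\sum_{ij}M_{ij}=1$, the trace condition is then the same as $\sum_iu_i=1$. Hence *exact mimicking occurs if and only if*

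$$\rho_{ij}\sigma_{ji}>0\quad(i\ne j),\qquad {\rm Tr}\,\rho\sigma=(a\cdot b)^2, \tag{6}$$

and in that case $u_i=a_ib_i/(a\cdot b)$. Parametrize the directions of $a$ and $b$ like $e$, with angles $\theta^s_{1j}$ and $\theta^d_{1j}$. The mapping becomes

$$\tan^2\tilde\theta_{12}=\tan\theta^s_{12}\tan\theta^d_{12},\qquad 
\tan^2\tilde\theta_{13}=\frac{\tan\theta^s_{13}\tan\theta^d_{13}}{\cos(\theta^s_{12}-\theta^d_{12})}. \tag{7}$$

The mappings of Ref. [4] are expansions of the special case in which $\rho=\sigma$ is pure.

We next find the possible $D$. If both states are pure, $M$ has rank one and $D=0$. Conversely, $D=0$ gives $|M_{ij}|^2=M_{ii}M_{jj}$. This saturates $|\rho_{ij}|^2\le\rho_{ii}\rho_{jj}$ and its analog for $\sigma$, so both states are pure.

If $D\neq0$, it has a negative entry $D_k$. Testing $M$ on the vector orthogonal to $u$ in the $jk$ plane gives $D_ku_j^2+D_ju_k^2\ge0$. The other two entries are therefore positive, and we can write

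$$(D_k,D_i,D_j)=\omega\,(-1,\ 1-\zeta,\ \zeta),\qquad 0<\zeta<1 .$$

The $ij$ block of $M$ is positive definite. Thus $M$ is positive semidefinite exactly when $\det M=D_1D_2D_3\,(1+\sum_l u_l^2/D_l)\ge0$, that is,

$$0<\omega\le u_k^2-\frac{u_i^2}{1-\zeta}-\frac{u_j^2}{\zeta}. \tag{8}$$

At the upper limit, $M$ has rank two. The maximum of the right-hand side over $\zeta$ is $u_k^2-(u_i+u_j)^2=2u_k-1$. Every such $M$ is realized, for instance by $\rho_{ij}=\sqrt{u_iu_j}$ and $\sigma_{ij}\propto M_{ij}/\rho_{ij}$.

Therefore, *a mixed state can mimic the standard probability exactly if and only if one weight $u_k$ exceeds $1/2$.* The same threshold is known in minimum trace factor analysis [12]. A simple example, with $u\propto(4,1,1)$, is the identity

$$|4+z_2+z_3|^2=4|1+z_2+z_3|^2+3|z_2-z_3|^2\qquad(|z_2|=|z_3|=1).$$

The measured weights $u\simeq(0.676,0.302,0.022)$ are above the threshold. For $(k,i,j)=(1,2,3)$, Eq. (8) has solutions between $\zeta_-\simeq0.0013$ and $\zeta_+\simeq0.80$.

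## III. APPLICATION TO REACTOR EXPERIMENTS

We now fix the strengths in Eq. (2) and allow $\rho$ and $\sigma$ to be otherwise arbitrary. The bounds below hold at each energy separately. Those of Secs. III A and III B do not assume exact mimicking.

### A. Short baselines and $\theta_{13}$

Here the phase $\Delta m^2_{21}L/2E$ is neglected. We use the basis consisting of $n=(c_{12},s_{12},0)$, the vector $(-s_{12},c_{12},0)$, labeled $\perp$, and $\nu_3$. Let $\rho'$ and $\sigma'$ denote the $12$ blocks of $\rho$ and $\sigma$. The rate is proportional to $B+2\,{\rm Re}\,[Z\exp(-{\rm i}\Delta m^2_{31}L/2E)]$, where

$$B={\rm Tr}\,\rho'\sigma'+\rho_{33}\sigma_{33},\qquad Z=\rho_{3n}\sigma_{n3}+\rho_{3\perp}\sigma_{\perp3}. \tag{9}$$

We define $\tilde\theta_{13}\le45^\circ$ by the oscillation depth, $P_{\min}/P_{\max}=\cos^22\tilde\theta_{13}$. This agrees with Sec. II under exact mimicking. Equivalently,

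$$\frac{2|Z|}{B}=v(\tan^2\tilde\theta_{13}),\qquad v(\tau)=\frac{2\tau}{1+\tau^2}, \tag{10}$$

where $v$ is increasing on $[0,1]$.

We will show that, for $\theta_{13}+\max(\eta_s,\eta_d)\le45^\circ$, the attainable values of $\tilde\theta_{13}$ are exactly those with

$$\boxed{\ \Big|\,2\theta_{13}-\arccos\big[\cos(\eta_s-\eta_d)\cos2\tilde\theta_{13}\big]\Big|\le\eta_s+\eta_d\ } \tag{11}$$

*Upper limit.* Let $\psi$ and $\phi$ be pure components of $\rho$ and $\sigma$, chosen as in Sec. II. The angle between $\psi$ and $n$ is at most $\theta_{13}+\eta_s$, so

$$|\psi_\perp|^2+|\psi_3|^2\le\tan^2(\theta_{13}+\eta_s)\,|\psi_n|^2,$$

and similarly for $\phi$. Put $\tau=\tan(\theta_{13}+\eta_s)\tan(\theta_{13}+\eta_d)\le1$. The Cauchy–Schwarz inequality gives $|\psi_\perp\phi_\perp|+|\psi_3\phi_3|\le\tau|\psi_n\phi_n|$.

The two interfering amplitudes are $J_0=\psi_n\phi_n^*+\psi_\perp\phi_\perp^*$ and $J_3=\psi_3\phi_3^*$. They therefore obey $|J_3|\le\tau|J_0|$, and hence $2|J_0J_3|\le v(\tau)(|J_0|^2+|J_3|^2)$. Averaging over the components gives $2|Z|\le v(\tau)B$, or

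$$\tan^2\tilde\theta_{13}\le\tan(\theta_{13}+\eta_s)\tan(\theta_{13}+\eta_d). \tag{12}$$

*Lower limit.* Different components can cancel in $Z$, so a separate argument is needed. Let $0<\eta=\eta_s<\theta_{13}$, and define

$$\alpha=\theta_{13}-\eta,\qquad \kappa=\sin\alpha\cos\alpha,\qquad w=-\sin\alpha\;n+\cos\alpha\;\nu_3 .$$

Every Hermitian $\rho$ of unit trace satisfies

$${\rm Re}\,\rho_{3n}=\kappa+\frac{\cos2\alpha}{\sin2\eta}\big(e^\dagger\rho e-\cos^2\eta\big)+\frac{\cos2\theta_{13}}{\sin2\eta}\,\rho_{ww}+\frac{\cos(2\theta_{13}-\eta)}{2\sin\eta}\,\rho_{\perp\perp}. \tag{13}$$

This is verified by multiplying the constants by ${\rm Tr}\,\rho$ and comparing the coefficients of $\rho_{nn}$, $\rho_{33}$, $\rho_{\perp\perp}$ and ${\rm Re}\,\rho_{3n}$.

The second term is non-negative by Eq. (2). Since $\theta_{13}+\eta\le45^\circ$ and $\eta<22.5^\circ$, the coefficient of $\rho_{ww}$ is at least 1, and that of $\rho_{\perp\perp}$ is at least $\sin3\eta/(2\sin\eta)>1$. Hence $|\rho_{3n}|\ge\kappa+\rho_{ww}+\rho_{\perp\perp}$.

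The component of $\nu_3$ orthogonal to $w$ has length $\sin\alpha$, so $\sqrt{\rho_{33}}\le\sin\alpha+\sqrt{\rho_{ww}}$. Together with $\sin^2\alpha\le\kappa$, this gives

$$|\rho_{3\perp}|^2\le\rho_{\perp\perp}\rho_{33}\le2\rho_{\perp\perp}(\kappa+\rho_{ww}).$$

Combining the two estimates, we find

$$|\rho_{3n}|^2\ge\kappa^2+|\rho_{3\perp}|^2 . \tag{14}$$

This also holds for $\eta=0$, and the same argument applies to $\sigma$. Equations (9) and (14) and the Cauchy–Schwarz inequality now give $|Z|\ge\kappa_s\kappa_d$.

The triangle inequality for the pure components gives $\sin^2\alpha_s\le\rho_{33}\le1/2$, and similarly for $\sigma_{33}$. Thus

$$B\le(1-\rho_{33})(1-\sigma_{33})+\rho_{33}\sigma_{33}\le\tfrac12(1+\cos2\alpha_s\cos2\alpha_d).$$

It follows that $2|Z|/B\ge v(\tan\alpha_s\tan\alpha_d)$. For $\theta_{13}>\max(\eta_s,\eta_d)$ we obtain

$$\tan^2\tilde\theta_{13}\ge\tan(\theta_{13}-\eta_s)\tan(\theta_{13}-\eta_d). \tag{15}$$

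The relation $\tan^2\tilde\theta=\tan\beta\tan\beta'$ is equivalent to $\cos(\beta-\beta')\cos2\tilde\theta=\cos(\beta+\beta')$. Equations (12) and (15) are therefore the two sides of Eq. (11). If $\theta_{13}\le\max(\eta_s,\eta_d)$, the second side holds automatically, since the arccosine is at least $|\eta_s-\eta_d|$.

*Attainment.* Real pure states in the plane of $n$ and $\nu_3$, at angles $\beta,\beta'\ge0$ from $n$, give $\tan^2\tilde\theta_{13}=\tan\beta\tan\beta'$. Varying these angles within $\eta_s$ and $\eta_d$ of $\theta_{13}$ covers the whole range, which completes the proof.

Two special cases are of interest:

- For equal strengths, Eq. (11) reads $|\theta_{13}-\tilde\theta_{13}|\le\eta$, without higher-order corrections. The choice $|\varepsilon_{e\mu}|=|\varepsilon_{e\tau}|=0.05$, $\varepsilon_{ee}=0$ gives $\eta=4.04^\circ$. This explains the value $\theta_{13}\simeq14^\circ$ found numerically in Ref. [4] for $\tilde\theta_{13}<10^\circ$, and extends it to all interactions of the same strength.
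- A vanishing $\theta_{13}$ can produce the observed depth if and only if $\tan\eta_s\tan\eta_d\ge\tan^2\tilde\theta_{13}\simeq0.0225$. At least one wrong-flavor amplitude must then reach 0.15, whatever the Lorentz structure.

### B. Medium baselines and $\theta_{12}$

After averaging over the fast oscillations, $P$ has mean $M_{11}+M_{22}+M_{33}$ and amplitude $2|M_{12}|$. As in the standard analysis, we separate the small constant $M_{33}$, and define $\tilde\theta_{12}\le45^\circ$ in this subsection by

$$v(\tan^2\tilde\theta_{12})=\frac{2|M_{12}|}{M_{11}+M_{22}} .$$

For pure states obeying Eq. (6), this agrees with Eq. (7) up to the octant. The constant $M_{33}$ is not separately observable. The triangle inequality bounds it by $\sin^2(\theta_{13}+\eta_s)\sin^2(\theta_{13}+\eta_d)/\cos^2(\eta_s+\eta_d)$, which is about 0.0016 for $\theta_{13}=8.5^\circ$ and $\eta_s=\eta_d=3^\circ$.

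Let $\psi$ be a pure component of $\rho$ whose projection on the $12$ plane makes an angle $\gamma$ with $n$. Then

$$\cos\eta_s\le c_{13}\cos\gamma\,\sqrt{1-|\psi_3|^2}+s_{13}|\psi_3|\le\sqrt{1-c_{13}^2\sin^2\gamma}\,.$$

Thus $\gamma\le\gamma_s$, where $\sin\gamma_{s,d}=\sin\eta_{s,d}/c_{13}$. Averaging gives $n^\dagger\rho'n\ge\cos^2\gamma_s\,{\rm Tr}\,\rho'$, and similarly for $\sigma'$.

The normalized blocks therefore form a two-state instance of Sec. III A. For $\theta_{12}+\max(\gamma_s,\gamma_d)\le45^\circ$ we conclude that

$$\Big|\,2\theta_{12}-\arccos\big[\cos(\gamma_s-\gamma_d)\cos2\tilde\theta_{12}\big]\Big|\le\gamma_s+\gamma_d . \tag{16}$$

This bound is also optimal. For any $\gamma\le\gamma_s$, the real vector with $\theta^s_{12}=\theta_{12}\pm\gamma$ and $\tan\theta^s_{13}=\tan\theta_{13}/\cos\gamma$ lies within $\eta_s$ of $e$, and the same holds at the detector.

### C. The joint region of $\theta_{13}$ and $\theta_{12}$

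The two shifts compete for the same NSI strength. To find their joint range, we assume exact mimicking and use the effective angles of Eq. (7). Let $K(\eta)$ be the cone of nonzero real vectors $h$ with $e\cdot h\ge|h|\cos\eta$.

Put $F=\cos^2\eta$ and $p_i=e_i^2$. Suppose for the moment that $F>\max_ip_i$ and

$$\ell_1+\ell_2+\ell_3-2\max_i\ell_i>\sin\eta\,\sqrt{3F-1},\qquad \ell_i=\sqrt{p_i(F-p_i)}\,. \tag{17}$$

We first prove that *if $e^\dagger\rho e\ge F$ and the off-diagonal entries of $\rho$ are nonzero, then the vector $a$ of Eq. (5) lies in $K(\eta)$.*

Let $g$ have components $\pm\sqrt{F-p_i}$, with exactly one minus sign. Equation (17) says that $g\cdot e>|g|\sin\eta$, so $g\cdot h>0$ for every $h\in K(\eta)$. In other words, the three numbers $h_i\sqrt{F-p_i}$ obey strict triangle inequalities. In particular, they are positive.

Now replace every entry of $\rho$ by its modulus. This preserves $a$, the diagonal and the principal $2\times2$ minors, and it does not decrease $\det\rho$ or $e^\dagger\rho e$. We may therefore take $\rho=aa^\dagger+{\rm diag}(d_i)$. The inequality $e^\dagger\rho e\ge F\,{\rm Tr}\,\rho$ then reads

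$$(e\cdot a)^2-F|a|^2\ge\sum_i(F-p_i)\,d_i . \tag{18}$$

Suppose that the numbers $a_i\sqrt{F-p_i}$ form a triangle. Then there is a complex vector $z$ with $|z_i|^2=F-p_i$ and $\sum_ia_iz_i=0$. The right-hand side of Eq. (18) equals $z^\dagger\rho z\ge0$, and so $a\in K(\eta)$.

To remove this supposition, consider $\rho(t)=(1-t)ee^\dagger+t\rho$ for $0\le t\le1$. Its vector $a(t)$ is continuous, and $a(0)=e$. The set of $t$ with $a(t)\in K(\eta)$ is closed. It is also open, because the strict triangle inequalities persist for nearby $t$, where the preceding argument applies. The set is thus all of $[0,1]$, which proves the claim.

Consequently, if Eq. (17) holds for both $\eta_s$ and $\eta_d$, the attainable weights are exactly $u_i\propto a_ib_i$ with $a\in K(\eta_s)$ and $b\in K(\eta_d)$. Each such pair is realized by pure states.

For a common bound $\eta_s=\eta_d=\eta$, this set has a closed form. Let $a,b\in K(\eta)$. Their arithmetic mean lies in $K(\eta)$ by convexity. Next, the mixture

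$$\rho\propto\frac{aa^\dagger}{a_1a_2a_3}+\frac{bb^\dagger}{b_1b_2b_3}$$

obeys $e^\dagger\rho e\ge F$ and has $\rho_{jk}\propto1/a_i+1/b_i$. Its vector (5) is proportional to the componentwise harmonic mean of $a$ and $b$, which therefore also lies in $K(\eta)$.

Replacing $(a,b)$ repeatedly by these two means preserves the products $a_ib_i$, and both vectors converge to $\sqrt{a_ib_i}$. Hence the unit vector with components $\sqrt{u_i}$ lies in $K(\eta)$:

$$\boxed{\ c_{13}\tilde c_{13}\cos(\theta_{12}-\tilde\theta_{12})+s_{13}\tilde s_{13}\ge\cos\eta\ } \tag{19}$$

Conversely, every point of this spherical cap is attained by $\rho_{ij}=\sigma_{ij}=\sqrt{u_iu_j}$.

It remains to justify Eq. (17), which involves the unknown fundamental angles. We show that it follows from

$$u_1,u_2\ge1/4,\qquad \tilde\theta_{13}\ge8^\circ,\qquad \eta\le3^\circ .$$

The measured angles satisfy the first two conditions.

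The algebra leading to Eq. (12) applies with any $\nu_i$ in place of $\nu_3$. By Eq. (4), the corresponding ratio $2|Z|/B$ equals $v\big(u_i/(1-u_i)\big)$. Therefore

$$\arcsin e_i\ge\arcsin\sqrt{\min(u_i,1-u_i)}-\eta,$$

which is trivially true also when $\arcsin e_i+\eta>45^\circ$. This gives $p_1,p_2\ge\sin^227^\circ>0.2$ and $e_3\ge\sin5^\circ>0.087$, and hence $p_3<0.6$.

Since $F>0.997$ and $F-p_{1,2}>0.2$, we have $0.39<\ell_{1,2}\le0.5$. As $\ell_3\le0.5$, it follows that $\ell_1+\ell_2-\ell_3>0.28$. Moreover, the identity $\ell_1^2-\ell_2^2=(p_1-p_2)(p_3-\sin^2\eta)$ gives $|\ell_1-\ell_2|\le\min(0.11,\,0.8p_3)$. There are two cases:

- If $p_3\ge0.05$, then $\ell_3>0.21$ and $\ell_3-|\ell_1-\ell_2|>0.1$.
- If $p_3<0.05$, then $\ell_3-|\ell_1-\ell_2|>e_3(0.97-0.8e_3)>0.078$.

The right-hand side of Eq. (17) is at most $\sqrt2\sin3^\circ<0.075$, so the condition holds.

Thus, *for the measured effective angles and $\eta\le3^\circ$, Eq. (19) is the exact allowed region, with no prior assumption on the fundamental angles.* We add three remarks:

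- The range $\eta\le3^\circ$ covers the limits $|\varepsilon_{ee}|,|\varepsilon_{e\tau}|<0.041$ and $|\varepsilon_{e\mu}|<0.025$ of Ref. [13]. Within it, unequal or mixed states cannot exactly mimic any angles beyond those reached by $V-A$ interactions.
- Some restriction on $\eta$ is necessary. For $\eta=\theta_{13}$, let $a\to n$ inside the cone and take $\theta^d_{12}\ne\theta_{12}$. Then Eq. (7) gives $\tilde\theta_{13}\to0$ with $\tilde\theta_{12}\ne\theta_{12}$, which violates Eq. (19).
- The standard probability is invariant under reflecting the mass spectrum and exchanging $u_1\leftrightarrow u_2$ [14]. Exact mimicking of the wrong mass ordering therefore needs $\tilde\theta_{12}\simeq56.2^\circ$ in the true labeling. By Eq. (19), this is impossible for $\eta\le3^\circ$ unless $\theta_{12}\gtrsim53^\circ$.

### D. A discussion on invisible EFT couplings

We finally ask which Lagrangians give exact mimicking. In terms of the left-handed, right-handed, scalar and tensor Wilson coefficients of Refs. [6,7], and the nucleon charges $g_{A,S,T}$, define the vectors

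$$V_i=[(1+\epsilon_L+\epsilon_R)U]_{ei},\qquad A_i=g_A[(1+\epsilon_L-\epsilon_R)U]_{ei},$$

$$S_i=g_S[\epsilon_SU]_{ei},\qquad T_i=g_T[\epsilon_TU]_{ei}.$$

We assume $V\ne0$ and $|T|<|A|$. For Gamow–Teller production and inverse beta decay without recoil, Eqs. (3.9), (4.1) and (4.3) of Ref. [7] can be written as

$$\begin{aligned}
\rho&\propto(1-x)\rho_++(1+x)\rho_-, & \rho_\pm&=(A\pm T)(A\pm T)^\dagger,\\
\sigma&\propto(1-y)\sigma_++(1+y)\sigma_-, & \sigma_\pm&=(V\pm S)(V\pm S)^\dagger+3\rho_\mp .
\end{aligned} \tag{20}$$

Here $y=m_e/(E-m_n+m_p)$ and $x=m_e/f_T(E)$, where $f_T$ is an average over the beta branches [6]. We assume that $f_T$ is not a ratio of two linear functions of $E$. The four products $(1\pm x)(1\pm y)$ are then linearly independent.

We call the couplings *invisible* if exact mimicking holds throughout an energy interval with a single $u$. This happens if and only if the following three conditions hold:

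1. $T=\xi A$ for some number $\xi$, and all $A_i\ne0$.
2. For each sign, the numbers $r_i=(V_i\pm S_i)/[\sqrt3(1\mp\xi)A_i]$ are real after removal of a common phase. They obey $1+r_jr_k>0$ and the sum rule
$$\sum_{i=1}^3|A_i|^4\,\frac{(r_i-r_j)(r_i-r_k)}{1+r_jr_k}=0 . \tag{21}$$
3. Both signs give the same weights $u_i\propto|A_i|^2/(1+r_jr_k)$.

To prove this, let $\mathcal L$ be the real linear space of matrices $\lambda uu^\dagger+D$ with $D$ diagonal and traceless. A nonzero positive semidefinite element of $\mathcal L$ has $\lambda>0$, as its trace shows. By linear independence, invisibility holds exactly when the four matrices with entries $(\rho_\pm)_{ij}(\sigma_\pm)_{ji}$, with independent signs, all belong to $\mathcal L$.

Suppose that they do, and take $\sigma$ at one energy. None of its entries vanishes, by Eq. (6). The two matrices $(\rho_\pm)_{ij}\sigma_{ji}$ are then nonzero positive semidefinite elements of $\mathcal L$. Hence the off-diagonal parts of $\rho_+$ and $\rho_-$ are proportional and have no zero entry.

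For a matrix $hh^\dagger$, these entries fix the ratios $h_i/h_j=(hh^\dagger)_{ik}/(hh^\dagger)_{jk}$. Thus $A+T$ and $A-T$ are parallel and have no zero component, which is condition 1.

Given condition 1, the four matrices are positive multiples of

$$N_{ij}=|A_i|^2|A_j|^2(1+r_i^*r_j),$$

taken with one sign or the other. Such a matrix lies in $\mathcal L$ exactly when its off-diagonal entries are positive, $u_i\propto1/N_{jk}$, and $\sum_i(N_{ii}-N_{ij}N_{ik}/N_{jk})=0$. Written out, these are conditions 2 and 3, which completes the proof.

Two consequences follow.

*Without right-handed currents, the degeneracy of Ref. [4] is the only one.* If $\epsilon_R=0$, then $V$ is parallel to $A$, and by condition 1 so is $T$. Suppose that $S$ has a component $S_\perp\neq0$ orthogonal to $A$. The two matrices $N$ then have rank two and a common null vector $z$.

Rescale each of them to the form (4). Its $D$ is nonzero, and hence invertible by Sec. II. The equations $D_iz_i=-(u\cdot z)u_i$ then force all $z_i\ne0$ and determine $D$. Thus $\sigma_+\propto\sigma_-$.

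Both matrices have the same nonzero expectation value on $S_\perp$, so they must be equal. But $(\sigma_+-\sigma_-)S_\perp=2|S_\perp|^2V\ne0$, a contradiction. Hence all four vectors are parallel, and $\rho=\sigma$ is pure. In particular, the scalar degeneracy of Ref. [10] is not exact for any size of the coupling.

*Right-handed currents give a new exact degeneracy.* Let $S=T=0$ and $u_1>1/2$, and choose $\omega$ at the upper limit of Eq. (8). The real rank-two matrix $M$ is the Gram matrix of three vectors in a plane,

$$M_{ij}=\sqrt{M_{ii}M_{jj}}\,\cos(\chi_i-\chi_j).$$

A common shift of the $\chi_i$ is free, and their differences tend to zero as $\zeta\to\zeta_\pm$. Set

$$A_i=C\,\big(\sqrt{M_{ii}}\cos\chi_i\big)^{1/2},\qquad V_i=\sqrt3\,A_i\tan\chi_i . \tag{22}$$

Then $r_i=\tan\chi_i$ and $N=C^4M$, so these couplings are invisible.

When all $\chi_i$ equal $\chi$, we have $|V|^2/|A|^2=3\tan^2\chi$. For $\zeta$ near $\zeta_\pm$, continuity therefore lets us choose the common shift so that $|V|=|A|/g_A$. The real vectors $V\pm A/g_A$ are then orthogonal. Fix $C$ so that $(V+A/g_A)/2$ is a unit vector, and take it as the fundamental $e$. This gives

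$$\epsilon_L=0,\qquad[\epsilon_R]_{ee}=0,\qquad[\epsilon_RU]_{ei}=\tfrac12(V_i-A_i/g_A).$$

The last vector is nonzero, because the $r_i$ are not all equal. Hence there are arbitrarily small, purely right-handed, flavor-changing couplings that reproduce the standard probability at all baselines and energies, to all orders. Since $D\ne0$, the detector state is mixed and lies outside the framework of Refs. [4,5].

Equation (21) is quadratic in the differences $r_i-r_j$, so at first order the whole real plane of such couplings is invisible. Beyond first order, only curves survive. Expanding Eq. (21) gives their two tangent directions,

$$\frac{r_1-r_2}{r_3-r_2}=\zeta_\pm .$$

If all $u_i$ were at most $1/2$, Eq. (8) would leave no such curve.

## IV. SUMMARY

We have extended the mimicking analysis of Ref. [4] from identical pure states to arbitrary production and detection processes, without expanding in the couplings. Equation (6) decides whether the survival probability keeps its standard form, and Eq. (7) gives the effective angles. Equations (11) and (16) are the best possible bounds on the individual angles at a given NSI strength. For the measured angles and strengths up to $3^\circ$, the joint region under exact mimicking is the cap (19).

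In the EFT, the known $V-A$ degeneracy is the only exact one in the absence of right-handed currents. With such currents a further family appears, whose existence rests on $\tilde c_{12}^2\tilde c_{13}^2>1/2$.

Our analysis assumes three light neutrinos and normalization to a near detector. It neglects matter effects, which are at the percent level in JUNO. Section III D also neglects forbidden transitions and recoil, whereas the other results do not depend on nuclear modeling. These small effects may lift the exact degeneracies, and finite experimental precision will admit approximate ones in addition. We have not fitted any data.
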